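\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\tM}{\widetilde M}

\begin{document}
\title{The Cohomological Equation with H\"older Data for Partially Hyperbolic Diffeomorphisms with One-Dimensional Center}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a $C^1$ partially hyperbolic diffeomorphism of a closed 3-manifold with virtually solvable fundamental group, with no closed surface tangent to $E^s\oplus E^u$. We prove that a H\"older function is cohomologous to a constant exactly when its periodic cycle functional is trivial. In any dimension, for systems with dense accessibility classes that preserve an orientation of a one-dimensional center, we determine when this criterion is valid. The answer involves Pisot numbers.
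\end{abstract}

\section{Introduction}

Given a diffeomorphism $f$ of a closed connected manifold $M$ and a H\"older function $\varphi:M\to\R$, we ask when the cohomological equation
\begin{equation}\label{eq}
\varphi=u\circ f-u+c
\end{equation}
holds for a continuous function $u$ and a constant $c$. Such a function $u$ will be called a \emph{solution}.

Throughout, $f$ is at least $C^1$ and \emph{partially hyperbolic}: there is an invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into nonzero bundles such that, for a suitable metric and all unit vectors $v^\sigma\in E^\sigma(x)$,
$$\|Dfv^s\|<\min\{1,\|Dfv^c\|\}\le\max\{1,\|Dfv^c\|\}<\|Dfv^u\|.$$
The bundles $E^s,E^u$ are tangent to foliations $\cF^s,\cF^u$. An \emph{accessible sequence} is a path made of finitely many legs, each in a leaf of $\cF^s$ or $\cF^u$, and a closed one is a \emph{periodic cycle}. The points joined to $x$ by such paths form its \emph{accessibility class}. The map $f$ is \emph{accessible} if there is only one class, and \emph{jointly integrable} if $E^s\oplus E^u$ is tangent to a foliation $\cF^{su}$. A \emph{compact $su$-leaf} is a compact submanifold without boundary whose tangent bundle is $E^s\oplus E^u$.

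For transitive Anosov diffeomorphisms, Liv\v sic showed that \eqref{eq} is solvable when all periodic orbits give $\varphi$ the same average. The solutions lose no regularity.

\begin{theorem}[\cite{Li,LMM,Jo}]\label{livsic}
Let $f$ be a $C^1$ transitive Anosov diffeomorphism and $\varphi$ be H\"older. Every solution of \eqref{eq} is H\"older. It is $C^r$ if $f$ and $\varphi$ are $C^r$ and $r>1$ is not an integer.
\end{theorem}

In the partially hyperbolic setting, Katok and Kononenko \cite{KK} replaced periodic orbits by periodic cycles. To a stable leg, respectively an unstable leg, from $x$ to $y$ they attach the number
$$-\sum_{n\ge0}\big(\varphi(f^ny)-\varphi(f^nx)\big),\qquad\text{respectively}\qquad\sum_{n\ge1}\big(\varphi(f^{-n}y)-\varphi(f^{-n}x)\big).$$
The sum over the legs of an accessible sequence $\gamma$ is denoted by $PCF_\gamma(\varphi)$.

\begin{definition}
A H\"older function $\varphi$ has \emph{trivial periodic cycle functional} if $PCF_\gamma(\varphi)$ vanishes on all periodic cycles. The functional is \emph{complete} for $f$ if \eqref{eq} has a solution for every such $\varphi$.
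\end{definition}

\begin{theorem}[Wilkinson \cite{Wi}]\label{wilk}
If $f$ is accessible, then the periodic cycle functional is complete, and every solution for a H\"older function is H\"older.
\end{theorem}

Without accessibility, Correa \cite{Co} solved \eqref{eq} for sufficiently smooth $\varphi$ over certain toral automorphisms and their jointly integrable perturbations. Li and Shi \cite{LS} treated two families of jointly integrable maps on 3-manifolds with virtually solvable fundamental group.
\begin{itemize}
\item \emph{DA-systems}: $M=\T^3$ and $f$ is homotopic to a hyperbolic automorphism. They assume $f\in C^2$ and $\varphi\in C^{1+}$.
\item \emph{AB-systems}: $f$ is topologically conjugate to $(x,t)\mapsto(Ax,t+\alpha)$ on the mapping torus of $B$, where $A,B$ are commuting automorphisms of $\T^2$ and $A$ is hyperbolic. They assume that $f\in C^k$, $\varphi\in C^r$, and that $\alpha$ is \emph{$(C,\tau)$-Diophantine}, meaning $|q\alpha-p|>C|q|^{-\tau}$ for integers $p$ and $q\neq0$, with $1<\tau<\min\{r,k/2\}$.
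\end{itemize}
Both papers solve a small divisor problem along a center leaf. This costs at least one derivative, so H\"older functions are out of reach.

Our main result has the same regularity assumptions as Theorem \ref{wilk} and assumes neither accessibility nor joint integrability.

\begin{theorem}\label{main}
Let $f$ be a $C^1$ partially hyperbolic diffeomorphism of a closed 3-manifold $M$ with no compact $su$-leaf, and let $\varphi$ be H\"older.
\begin{enumerate}[{\bf I.}]
\item {\bf Existence.} Suppose that $\pi_1(M)$ is virtually solvable, or that every accessibility class is dense. Then \eqref{eq} has a solution if and only if $\varphi$ has trivial periodic cycle functional.
\item {\bf H\"older regularity.} If $\pi_1(M)$ is virtually solvable, every solution is H\"older.
\item {\bf Higher regularity.} If moreover $f$ is not accessible, and $f,\varphi$ are $C^r$ for a non-integer $r>1$, then every solution is $C^r$.
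\end{enumerate}
\end{theorem}

The existence part comes from a result valid in every dimension. Suppose that $\dim E^c=1$ and that $f$ preserves an orientation of $E^c$. If all accessibility classes are dense, then either $f$ is accessible or the classes form a minimal foliation $\cF^{su}$. If this foliation has no holonomy, it has a holonomy-invariant transverse measure, unique up to scale (Lemma \ref{develop}). The integrals of this measure over loops form a group $P\cong\Z^d$ with $d\ge2$, and $f$ multiplies the measure by some $\lambda>0$. Recall that a \emph{Pisot number} is a real algebraic integer greater than $1$ whose other conjugates have modulus less than $1$.

\begin{definition}
The map $f$ is \emph{exceptional} if $\cF^{su}$ exists, is minimal and has no holonomy, and either $\lambda=1$ or one of $\lambda,\lambda^{-1}$ is a Pisot number of degree $d$.
\end{definition}

\begin{theorem}\label{minimal}
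Let $f$ be a $C^1$ partially hyperbolic diffeomorphism of a closed manifold, with $\dim E^c=1$, which preserves an orientation of $E^c$. Suppose that every accessibility class is dense. Then the periodic cycle functional is complete if and only if $f$ is not exceptional.
\end{theorem}

Exceptional maps exist in dimension four. Take $A\times A^2$ on $\T^2\times\T^2$, where $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and $E^c$ is the unstable direction of the first factor.

To apply Theorem \ref{minimal} in dimension three we prove the following.

\begin{theorem}\label{tri}
Let $f$ be a $C^1$ partially hyperbolic diffeomorphism of a closed 3-manifold with virtually solvable fundamental group. Then $f$ is accessible, or has a compact $su$-leaf, or is a jointly integrable Anosov diffeomorphism of $\T^3$ with $\cF^{su}$ minimal.
\end{theorem}

For DA-systems of class $C^{1+}$ this is due to Hammerlindl and Shi \cite{HS}, after work of Hammerlindl--Ures \cite{HU} and Gan--Shi \cite{GS}. Skew products and suspensions were treated by Hammerlindl \cite{Ha}. We add the $C^1$ DA-systems and the systems with center-stable or center-unstable tori.

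\begin{corollary}\label{corDA}
The periodic cycle functional is complete for every $C^1$ partially hyperbolic DA-system.
\end{corollary}

The last theorem shows that compact $su$-leaves cannot be allowed in Theorem \ref{main}. It also weakens the condition $k>2\tau$ of \cite{LS} to $k>\tau+1$.

\begin{theorem}\label{AB}
Let $f$ be a jointly integrable AB-system of class $C^k$, $k>2$.
\begin{enumerate}[{\bf I.}]
\item {\bf H\"older functions.} The periodic cycle functional is not complete, whatever $\alpha$ is.
\item {\bf Smoother functions.} Let $\alpha$ be $(C,\tau)$-Diophantine and $\varphi\in C^r$, where $1<\tau<\min\{r,k-1\}$. Then \eqref{eq} has a solution if and only if $\varphi$ has trivial periodic cycle functional. The solution is H\"older, and is $C^\beta$ along an invariant center circle for all $\beta<\min\{r,k-1\}-\tau$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{main} does not decide existence when $\pi_1(M)$ is not virtually solvable and some accessibility class is not dense. By the preprint \cite{FP} of Fenley and Potrie, this does not happen for volume-preserving maps; see also \cite{FU}. We do not use these results.
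\end{remark}

\noindent{\bf Organization of this paper:} Theorem \ref{minimal} is proved in Section \ref{s2} and Corollary \ref{corDA} in Section \ref{s3}. Section \ref{s4} contains the proofs of Theorems \ref{tri} and \ref{main}, and Section \ref{s5} that of Theorem \ref{AB}.

\section{Preliminaries and cohomological equations for minimal foliations}\label{s2}

From now on $\dim E^c=1$. Write $S_n\varphi=\sum_{j=0}^{n-1}\varphi\circ f^j$ and $S_{-n}\varphi=-S_n\varphi\circ f^{-n}$ for $n\ge0$. If $\varphi$ has trivial periodic cycle functional, then $PCF_\gamma(\varphi)$ depends only on the endpoints $x,y$ of $\gamma$, and we denote it by $PCF_x^y$. Shifting the index in the defining series gives
\begin{equation}\label{shift}
PCF_{fx}^{fy}-PCF_x^y=\varphi(y)-\varphi(x).
\end{equation}
A \emph{potential} for $\varphi$ is a continuous function $u$ such that $u(y)-u(x)=PCF_\gamma(\varphi)$ for every accessible sequence $\gamma$ from $x$ to $y$.

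\begin{lemma}\label{basic}
Every solution is a potential, so solvability implies trivial periodic cycle functional. If some accessibility class is dense, then:
\begin{enumerate}
\item every potential is a solution;
\item if the functional is complete for a lift of $f^n$, $n\ne0$, to a finite cover, it is complete for $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\varphi=u\circ f-u+c$ the defining series telescope. If $u$ is a potential, then $u\circ f-u-\varphi$ is constant on each class by \eqref{shift}, which gives (1). For (2), the lift of $S_n\varphi$ has the same functional on a lifted leg as $\varphi$ has on the leg itself. It therefore has a potential, whose average over the fibers of the cover is a potential for $\varphi$.
\end{proof}

\begin{lemma}[{\cite[Appendix A]{RHU}}]\label{lam}
The union $\Gamma$ of the non-open accessibility classes is compact and invariant. These classes are the leaves of a lamination of $\Gamma$ tangent to $E^s\oplus E^u$.
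\end{lemma}

If all classes are dense and $f$ is not accessible, then no class is open, so $\cF^{su}$ exists and is minimal.

In Lemmas \ref{holder}, \ref{closing} and \ref{periodic}, $f$ is jointly integrable and $\varphi$ is H\"older with trivial periodic cycle functional. A \emph{holonomy map} sends an open subset of $M$ to a $C^1$ arc transverse to $\cF^{su}$ by sliding along a chain of plaques. We use the same name for its restrictions to transverse arcs.

\begin{lemma}\label{holder}
If $\pi$ is a holonomy map, then $\pi$ and $x\mapsto PCF_x^{\pi(x)}$ are locally H\"older.
\end{lemma}

\begin{proof}
Take two stable legs of bounded length, from $x$ to $y$ and from $x'$ to $y'$, and put $\delta=d(x,x')+d(y,y')$. The $n$-th terms of the two series differ by at most $C\min\{K^n\delta,\nu^n\}^\theta$, where $\nu<1<K$ and $\theta$ is the exponent of $\varphi$. Summing gives
\begin{equation}\label{leg}
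|PCF_x^y-PCF_{x'}^{y'}|\le C\delta^{\theta'}
\end{equation}
for some $\theta'>0$. The same holds for unstable legs.

By composition, it suffices to treat the projection $\pi$ onto an arc $J$ in one small chart. Join $x$ to $\pi(x)$ by a stable and an unstable leg. The holonomies of $\cF^s$ and $\cF^u$ are H\"older even when $f$ is only $C^1$ \cite{Wi}. Hence there is a two-legged sequence starting at $x'$ whose vertices are within $\varepsilon=Cd(x,x')^{\theta''}$ of the previous ones. Its endpoint is in the plaque of $x'$ and within $\varepsilon$ of $J$. By transversality it is joined to $\pi(x')$ by two legs of length $O(\varepsilon)$. Both assertions follow, the second by \eqref{leg}.
\end{proof}

The next lemma takes the place of the small divisor argument. The use of a random composition to obtain summable lengths is borrowed from Deroin, Kleptsyn and Navas \cite{DKN}.

\begin{lemma}\label{closing}
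Let $\cF^{su}$ be minimal. Let $\sim$ be an equivalence relation on $M$ whose classes are unions of leaves. Let $b(x,y)\in\R$, defined for $x\sim y$, satisfy
$$b(x,y)+b(y,z)=b(x,z),\qquad b(x,y)=PCF_x^y\ \text{ if }y\in\cF^{su}(x).$$
Suppose there are a compact $C^1$ transverse arc $J$ and continuous injections $g_0,g_1:J\to\operatorname{int}J$ with disjoint images, such that $x\sim g_i(x)$ and $x\mapsto b(x,g_i(x))$ is H\"older for $i=0,1$. Then $\varphi$ has a potential.
\end{lemma}

\begin{proof}
Let $\theta\le1$ be a common H\"older exponent. Choose $\omega_1,\omega_2,\ldots\in\{0,1\}$ independently and uniformly, and put $w_n=g_{\omega_n}\circ\cdots\circ g_{\omega_1}$. The $2^n$ possible arcs $w_n(J)$ are disjoint. By Jensen's inequality, the expectation of $|w_n(J)|^\theta$ is at most $(2^{-n}|J|)^\theta$. We can therefore fix $\omega$ with $\sum_n|w_n(J)|^\theta<\infty$.

Along a subsequence, $w_n(J)$ shrinks to a point $x_*\in g_0(J)\cup g_1(J)$. Define
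$$v_n(y)=b(x_*,w_nx_*)-b(y,w_ny),\qquad y\in J.$$
By additivity, $|v_{n+1}-v_n|\le C|w_n(J)|^\theta$. So $v_n$ converges uniformly to a continuous function $v$ with $v(x_*)=0$.

Let $y\in\cF^{su}(x_*)\cap\operatorname{int}J$, and let $\pi$ be a holonomy map into $J$, defined near $x_*$, with $\pi(x_*)=y$. For large $n$ in the subsequence, both $w_n$ and $\pi\circ w_n$ map $J$ into itself. They have fixed points $x_n\to x_*$ and $y_n\to y$, respectively. Since $b(x_n,w_nx_n)=0$,
$$v_n(y_n)-v_n(x_n)=b(w_ny_n,y_n)=PCF_{w_ny_n}^{\pi(w_ny_n)}.$$
By Lemma \ref{holder} the limit of this identity is $v(y)=PCF_{x_*}^y$.

Now put $u(y)=PCF_{x_*}^y$ on the dense leaf $\cF^{su}(x_*)$. By minimality, each point of $M$ has a neighborhood $U$ with a holonomy map $\pi:U\to\operatorname{int}J$. On $U\cap\cF^{su}(x_*)$ we have $u(y)=v(\pi y)-PCF_y^{\pi y}$, and the right side is continuous on $U$. Thus $u$ extends continuously to $M$. Every leg is a limit of legs in $\cF^{su}(x_*)$, so the extension is a potential by \eqref{leg}.
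\end{proof}

Until the proof of Theorem \ref{minimal}, assume that $\cF^{su}$ is minimal and without holonomy, and that $f$ preserves an orientation of $E^c$. Let $F$ be a lift of $f$ to the universal cover $\tM$, and let $X$ be a smooth vector field positively transverse to $\cF^{su}$. The following description is standard; compare \cite{HU,Ha}.

\begin{lemma}\label{develop}
There is a holonomy-invariant transverse measure, unique up to scale. Its primitive $\kappa:\tM\to\R$ is continuous, maps each orbit of $X$ increasingly onto $\R$, and has the lifted leaves as its level sets. Deck transformations satisfy $\kappa\circ\gamma=\kappa+\rho(\gamma)$, and $P=\rho(\pi_1M)$ is dense in $\R$. Finally, $\kappa\circ F=\lambda\kappa+\mathrm{const}$, where $\lambda>0$ and $\lambda P=P$.
\end{lemma}

\begin{proof}
A transversely oriented codimension-one $C^0$ foliation without holonomy on a closed manifold has an invariant transverse measure \cite{Im,HH}. As all leaves are dense, this measure has full support and no atoms. So $\kappa$ is continuous and strictly increasing along $X$, and by compactness its increments over unit time are bounded below.

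The flow then identifies $\tM$ with $\kappa^{-1}(t)\times\R$. Each level is therefore connected, and being locally a plaque it is one leaf. Density of the leaves gives density of $P$. Invariant transverse measures correspond to $P$-invariant Radon measures on $\R$, which are multiples of Lebesgue measure. This proves uniqueness, and the last assertion follows.
\end{proof}

Choose a linear form $\ell:\R^d\to\R$ that maps $\Z^d$ bijectively onto $P$. Let $\Lambda\in GL(d,\Z)$ represent multiplication by $\lambda$, so that $\ell\Lambda=\lambda\ell$. Put $V=\ker\ell$, and let $m_R$ be the uniform probability measure on the ball of radius $R$ in $V$.

\begin{lemma}\label{equi}
If $f$ is not exceptional and $\Psi:\T^d\to\R$ is continuous, then
$$\varepsilon(R):=\sup_{n\in\Z,\ z\in\T^d}\left|\int\Psi(z+\Lambda^nv)\,dm_R(v)-\int_{\T^d}\Psi\right|\longrightarrow0\quad\text{as }R\to\infty.$$
\end{lemma}

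\begin{proof}
By uniform approximation it suffices to treat a character $e^{2\pi i\xi(z)}$, where $\xi\neq0$ is an integer linear form. The Fourier transform of $m_1$ vanishes at infinity, so we need only show that $\inf_n\|\xi\Lambda^n|_V\|>0$.

Suppose not. No term is zero, because $\ell$ is injective on $\Z^d$ and hence is not proportional to an integer form. Replacing $(\Lambda,\lambda)$ by their inverses if necessary, the terms tend to zero along a sequence $n\to+\infty$.

Let $\chi$ be the minimal polynomial of $\lambda$. Since $\ell\chi(\Lambda)=0$ and $\ell$ is injective on $\mathbb Q^d$, we have $\chi(\Lambda)=0$. So $\Lambda$ is diagonalizable over $\mathbb C$, and $\xi|_V$ lies in the contracting subspace of $V^*$.

The forms $\xi\Lambda^n$ span a rational subspace $\Xi$ on which the dual of $\Lambda$ has characteristic polynomial $\chi$. The restriction map $\Xi\to V^*$ has its image in the contracting subspace. It is not injective, because $\chi(0)=\pm1$. Thus its kernel is $\R\ell$, and all roots of $\chi$ other than $\lambda$ have modulus less than $1$. Moreover $\ell$ lies in no proper rational subspace, so $\deg\chi=\dim\Xi=d$. Hence $\lambda$ is a Pisot number of degree $d$, a contradiction.
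\end{proof}

For $n\in\Z$ and $y\in\cF^{su}(f^nx)$, put $\Theta(x,n,y)=S_n\varphi(x)+PCF_{f^nx}^y$. By \eqref{shift},
\begin{equation}\label{add}
\Theta(x,n,y)+\Theta(y,m,z)=\Theta(x,n+m,z).
\end{equation}
When $\lambda\ne1$, we add a constant to $\kappa$ so that $\kappa\circ F=\lambda\kappa$. Parametrize one orbit of $X$ in $\tM$ by $\kappa$, and let $\sigma:\R\to M$ be its projection. For $p\in P$, the map $x\mapsto\sigma(\kappa(x)+p)$ is locally a holonomy map.

As in \cite{Co,LS}, we restrict the functional to this transversal, where it becomes a cocycle over translations. We use the cocycle only to compute periodic data.

\begin{lemma}\label{periodic}
If $f$ is not exceptional, there is $c\in\R$ such that $\Theta(x,n,x)=nc$ whenever $f^nx\in\cF^{su}(x)$.
\end{lemma}

\begin{proof}
For $t'-t\in P$ put $\Phi(t,t')=\Theta(\sigma(t),0,\sigma(t'))$, and put $\psi(t)=\Theta(\sigma(t),1,\sigma(\lambda t))$. The functions $\psi(t)$ and $\Phi(t,t+p)$ are continuous in $t$ by Lemma \ref{holder}. By \eqref{add},
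\begin{equation}\label{comm}
\psi(t')-\psi(t)=\Phi(\lambda t,\lambda t')-\Phi(t,t').
\end{equation}
Choose $\eta\in C_c(\R^d)$ with $\sum_{m\in\Z^d}\eta(z+m)=1$, and define continuous functions on $\R^d$ by
$$W(z)=\sum_{m\in\Z^d}\eta(z+m)\,\Phi\big(\ell z,\ell(z+m)\big),\qquad\Psi=\psi\circ\ell+W\circ\Lambda-W.$$
Additivity of $\Phi$ gives
\begin{equation}\label{W}
W(z+q)-W(z)=-\Phi\big(\ell z,\ell(z+q)\big),\qquad q\in\Z^d.
\end{equation}
By \eqref{comm} and \eqref{W}, $\Psi$ is $\Z^d$-periodic. By \eqref{W}, so is $\Delta_vW:=W(\cdot+v)-W$ for $v\in V$. Hence $K_R=\sup\{\|\Delta_vW\|_\infty:v\in V,\ |v|\le R\}$ is finite.

Let $c=\int_{\T^d}\Psi$ and $\Psi_N=\sum_{j=0}^{N-1}\Psi\circ\Lambda^j$. Then $\Psi_N$ is the sum of $W\circ\Lambda^N-W$ and a function of $\ell z$. For $v,v'\in V$ of norm at most $R$ it follows that
$$\Delta_v\Delta_{\Lambda^{-N}v'}\Psi_N=(\Delta_{\Lambda^Nv}\Delta_{v'}W)\circ\Lambda^N-\Delta_{\Lambda^{-N}v'}\Delta_vW.$$
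The right side is bounded by $4K_R$. With $z_j=\Lambda^jz$, the left side at $z$ equals
$$\sum_{j=0}^{N-1}\Big(\Psi(z_j+\Lambda^jv+\Lambda^{j-N}v')-\Psi(z_j+\Lambda^jv)-\Psi(z_j+\Lambda^{j-N}v')+\Psi(z_j)\Big).$$
Integrate against $dm_R(v)\,dm_R(v')$. By Lemma \ref{equi}, each of the first three terms has integral within $\varepsilon(R)$ of $c$. Therefore
$$|\Psi_N(z)-Nc|\le3N\varepsilon(R)+4K_R.$$
Letting $N\to\infty$ and then $R\to\infty$, we see that $\Psi$ has average $c$ on every periodic orbit of $\Lambda$ in $\T^d$.

Now suppose $f^nx\in\cF^{su}(x)$. By \eqref{add} we may assume that $n\ge1$, and we may move $x$ in its leaf to a point $\sigma(t)$. Then $\lambda^nt-t=\ell q$ for some $q\in\Z^d$. The eigenvalues of $\Lambda$ are conjugates of the positive number $\lambda\neq1$, so none is a root of unity. The point $z=(\Lambda^n-I)^{-1}q$ satisfies $\Lambda^nz=z+q$ and $\ell z=t$. By \eqref{W} and \eqref{add},
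$$nc=\Psi_n(z)=\sum_{j=0}^{n-1}\psi(\lambda^jt)-\Phi(t,\lambda^nt)=\Theta(x,n,x).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimal}]
By Theorem \ref{wilk} we may assume that $\cF^{su}$ exists and is minimal. In the first two cases below we take $\varphi$ with trivial periodic cycle functional and check the hypotheses of Lemma \ref{closing}; Lemma \ref{basic} then gives a solution. In the last two we construct counterexamples.

\emph{Case 1: some leaf has nontrivial holonomy.} Take a holonomy map $g$ with a fixed point at which its germ is not the identity. Consider a nearby component of the complement of the fixed set, and invert $g$ if necessary. We obtain an arc $J$ with an endpoint $a$ such that $g(J)\subset J$ and $g^n\to a$ uniformly on $J$. By minimality there is a holonomy map $\pi$ from a neighborhood of $a$ into $\operatorname{int}J$. Take $g_0=\pi\circ g^n$ with $n$ large, and then $g_1=g^m\circ g_0$ with $m$ large. Lemma \ref{closing} applies, with the leaves as equivalence classes.

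\emph{Case 2: there is no holonomy and $f$ is not exceptional.} Write $x\sim y$ if $y\in\cF^{su}(f^nx)$ for some $n\in\Z$, and put $b(x,y)=\Theta(x,n,y)-nc$. By \eqref{add} and Lemma \ref{periodic}, $b$ is independent of $n$ and additive. Let $J=\sigma([0,a])$ with $a>0$ small, and choose $n\in\Z$ with $\lambda^n<1/4$. As $P$ is dense, there are $p_0,p_1\in P$ for which the maps $t\mapsto\lambda^nt+p_i$ send $[0,a]$ to disjoint subintervals of $(0,a)$. The corresponding maps $g_i$ of $J$ are locally $f^n$ followed by a holonomy map. So $b(x,g_i(x))$ is H\"older by Lemma \ref{holder}.

\emph{Case 3: there is no holonomy and $\lambda=1$.} We use an abelian coboundary, in the spirit of \cite{GRH}. Since $d\ge2$, there is a homomorphism $\xi:P\to\R$ that is not continuous for the topology of $\R$. Choose a smooth $U:\tM\to\R$ with $U\circ\gamma=U+\xi(\rho(\gamma))$. As $f$ preserves $\rho$, the function $\varphi=U\circ F-U$ descends to $M$. Its functional along an accessible sequence is the increment of $U$ along a lift. A periodic cycle lies in a leaf, so $\rho$ vanishes on it. Hence $\varphi$ has trivial periodic cycle functional.

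If $u$ were a solution, $U-u$ would be constant on lifted leaves. It would then equal $\zeta\circ\kappa$ with $\zeta$ continuous, and $\xi(p)=\zeta(p)-\zeta(0)$ would be continuous, a contradiction.

\emph{Case 4: there is no holonomy and $\lambda^{\pm1}$ is Pisot of degree $d$.} Replacing $f$ by $f^{-1}$, assume $\lambda>1$. Then $\Lambda$ is hyperbolic with stable space $V$. Following Franks \cite{Fr}, choose a smooth $H_0:\tM\to\R^d$ with $H_0\circ\gamma=H_0+(\ell|_{\Z^d})^{-1}\rho(\gamma)$. The map $H_0\circ F-\Lambda H_0$ descends to a $C^1$ map on $M$. Summing geometric series in the stable and unstable spaces gives a H\"older map $w:M\to\R^d$ such that $H=H_0+w$ satisfies $H\circ F=\Lambda H$. Let $h:M\to\T^d$ be the induced map.

The bounded function $\ell H-\kappa$ is multiplied by $\lambda$ under $F$, so it vanishes. Thus $H$ maps an unstable leaf both into an unstable line and into a translate of $V$, hence to a point. For a smooth $\Psi:\T^d\to\R$, the functional of $\varphi=\Psi\circ h$ on any leg from $x$ to $y$ is therefore $\sum_{n\ge0}\big(\Psi(\Lambda^nhx)-\Psi(\Lambda^nhy)\big)$. These numbers add up to zero around a cycle.

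Since $\kappa$ is onto, the compact invariant set $h(M)$ meets every stable leaf of $\Lambda$, so it contains every periodic orbit. Choose $\Psi$ equal to $0$ on one periodic orbit and to $1$ on another. Then $\varphi$ equals $0$ and $1$ on two nonempty invariant sets, and \eqref{eq} has no solution.
\end{proof}

\section{Cohomological equations for DA-systems}\label{s3}

Let $f$ be a $C^1$ DA-system with linear part $A$. In this section we work with a lift $F$ and the lifted foliations on $\R^3$. Franks' semiconjugacy $H$ satisfies $H\circ F=A\circ H$, is at bounded distance from the identity, and commutes with $\Z^3$. It induces $h:\T^3\to\T^3$.

\begin{theorem}[\cite{Po,HP1,Ur}]\label{DAfacts}
The eigenvalues of $A$ are real with $|\lambda_s|<|\lambda_c|<|\lambda_u|$. There are invariant foliations tangent to $E^s\oplus E^c$, $E^c\oplus E^u$ and $E^c$, and the center leaves are uniformly quasi-isometrically embedded. Each unstable leaf meets each center-stable leaf exactly once, and each stable leaf meets each center-unstable leaf exactly once. The center-stable, center-unstable and center leaves are the preimages under $H$ of those of $A$. Each fiber of $H$ is a point or a compact center arc.
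\end{theorem}

Replacing $f$ by $f^2$ or $f^{-2}$, assume $0<\lambda_s<1<\lambda_c<\lambda_u$. Let $e_s,e_c,e_u$ be eigenvectors, and write $H=(H_s,\kappa,H_u)$ in this basis. The characteristic polynomial of $A$ is irreducible, so each eigenline is dense in $\T^3$. The functions $\kappa$ and $H_u$ are constant on stable leaves. Since the fibers of $H$ are connected, we may orient $E^c$ so that $\kappa$ is nondecreasing on center leaves.

The first lemma is close to results in \cite{HU,HS}. We include a proof that needs only $C^1$ regularity.

\begin{lemma}\label{flat}
If $f$ is not accessible, then $\kappa$ is constant on unstable leaves.
\end{lemma}

\begin{proof}
By connectedness $\Gamma\ne\emptyset$. Let $L$ be a lifted leaf of $\Gamma$ and $x\in L$. By Theorem \ref{DAfacts}, the set $\bigcup_{y\in\cF^u(x)}\cF^s(y)$ is the image of a continuous section of $(H_s,H_u):\R^3\to\R^2$. It is closed in $\R^3$ and open in $L$, so it equals $L$. Thus $L$ meets each center leaf once, and of two distinct lifted leaves one lies above the other. Moreover $\kappa=\vartheta(H_u)$ on $L$, for a continuous function $\vartheta:\R\to\R$.

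Compare $L$ with $L+m$, where $m\in\Z^3$ has coordinates $(m_s,m_c,m_u)$. We find that $t\mapsto\vartheta(t-m_u)+m_c-\vartheta(t)$ does not take both signs. The pairs $(m_c,m_u)$ are dense in $\R^2$, so the same holds for every pair of real numbers. Hence $\vartheta(t)-\vartheta(t-a)$ is independent of $t$ for each $a$, and $\vartheta$ is affine. Passing from $L$ to $F(L)$ multiplies its slope by $\lambda_c/\lambda_u$. The two graphs cannot cross, so the slope is zero.

Thus $\kappa$ is constant on each $L+m$, and these constants are dense in $\R$. An unstable leaf on which $\kappa$ is not constant would have points on both sides of some $L+m$. It would meet $L+m$ and hence lie in it, which is absurd.
\end{proof}

\begin{theorem}\label{DA}
A non-accessible $C^1$ DA-system is Anosov and jointly integrable. The map $h$ is a homeomorphism taking $\cF^{su}$ to the linear foliation spanned by $e_s,e_u$.
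\end{theorem}

\begin{proof}
Let $\phi=\log\|Df|_{E^c}\|$. For $z\in\R^3$ consider the center arcs
$$I_n(z)=H^{-1}\big(z+[-\lambda_c^{-n},\lambda_c^{-n}]e_c\big).$$
We have $F^n(I_n(z))=I_0(A^nz)$. The lengths of the arcs $I_0$ are bounded above by Theorem \ref{DAfacts}, and below by uniform continuity of $H$. By the mean value theorem there are points $x_n\in I_n(z)$ with
\begin{equation}\label{len}
\log|I_n(z)|=-S_n\phi(x_n)+O(1),\qquad|H(F^jx_n)-A^jz|\le C\lambda_c^{j-n}\quad(0\le j\le n).
\end{equation}

On each center line of $A$, only countably many points have a nontrivial fiber. So Lebesgue almost every point has a single preimage under $h$, and exactly one probability measure $\nu$ projects to Lebesgue measure. Put $\chi=\int\phi\,d\nu$.

Call $z$ \emph{generic} if its forward $A$-orbit equidistributes in $\T^3$. For such $z$, by \eqref{len}, every limit of the measures $\frac1n\sum_{j<n}\delta_{f^jx_n}$ projects to Lebesgue measure, and so equals $\nu$. Therefore
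\begin{equation}\label{gen}
\tfrac1n\log|I_n(z)|\to-\chi\qquad\text{for generic }z.
\end{equation}
Arc length on a center leaf pushes forward under $H$ to a Radon measure on a line. By Lebesgue's differentiation theorem and Fubini's theorem, $|I_n(z)|=O(\lambda_c^{-n})$ for almost every $z$. Almost every $z$ is also generic, so $\chi\ge\log\lambda_c>0$.

\begin{claim}
Every line $z+\R e_u$ contains a generic point.
\end{claim}

This is Weyl's argument. For $\xi\in\Z^3\setminus\{0\}$ we have $\xi\cdot e_u\ne0$, and the functions $t\mapsto\exp\big(2\pi i\,\xi\cdot A^j(z+te_u)\big)$ have frequencies $\lambda_u^j\,\xi\cdot e_u$. So the average of the first $N$ of them has squared norm $O(1/N)$ in $L^2[0,1]$. For almost every $t$, these averages tend to zero along the squares, and then along all $N$ because the functions are bounded. This proves the claim.

Now let $z$ be arbitrary, and choose a generic $z'\in z+\R e_u$. By Lemma \ref{flat}, the unstable holonomy between the center leaves over $z'$ and $z$ maps $I_n(z')$ onto $I_n(z)$ for every $n$. This holonomy is H\"older on $I_0(z')$ \cite{Wi}. So \eqref{gen} gives
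\begin{equation}\label{all}
\limsup_n\tfrac1n\log|I_n(z)|<0\qquad\text{for every }z.
\end{equation}
In particular each fiber of $H$ is a point, and $h$ is a homeomorphism.

By \eqref{len} and uniform continuity of $\phi\circ h^{-1}$, we have $S_n\phi(x_n)-S_n\phi(H^{-1}z)=o(n)$. Hence \eqref{all} gives $\liminf_n\frac1nS_n\phi>0$ at every point. By compactness $E^c$ is uniformly expanded, so $f$ is Anosov.

Finally, $H$ maps stable and unstable leaves onto lines parallel to $e_s$ and $e_u$. The accessibility classes are therefore the preimages of the linear leaves. None is open, so Lemma \ref{lam} gives joint integrability.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corDA}]
By Theorem \ref{wilk} we may assume that $f$ is not accessible. By Theorem \ref{DA}, $\cF^{su}$ is minimal, and Lemma \ref{basic} justifies the passage to $f^{\pm2}$. The transverse measure is given by $\kappa$, so $\lambda=\lambda_c\neq1$. The other conjugates of $\lambda$ are $\lambda_s<1$ and $\lambda_u>1$, so neither $\lambda$ nor $\lambda^{-1}$ is Pisot. Theorem \ref{minimal} applies.
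\end{proof}

\section{Cohomological equations on 3-manifolds}\label{s4}

A \emph{$cs$-torus} is an embedded torus tangent to $E^s\oplus E^c$, and a \emph{$cu$-torus} is one tangent to $E^c\oplus E^u$. We need two known results, both valid for $C^1$ maps.

\begin{theorem}[\cite{HP1,HP2,Ha}]\label{class}
Let $\dim M=3$ and let $\pi_1(M)$ be virtually solvable. If $f$ has no $cs$- or $cu$-torus, then a finite lift of an iterate is a DA-system, or a skew product with circle fibers over a hyperbolic automorphism of $\T^2$, or is leaf conjugate to the time-one map of a suspension Anosov flow. In the last two cases it is accessible or has a compact $su$-leaf.
\end{theorem}

\begin{theorem}[{\cite[Sections 1, 3 and 4]{HP3}}]\label{tori}
Let $M$ be an oriented 3-manifold and let $f$ have a $cs$- or $cu$-torus. These tori are finite in number and disjoint, and cut $M$ into copies of $\T^2\times[0,1]$. After passing to an iterate, all tori and pieces are invariant, and the following hold.
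\begin{enumerate}
\item The interior of each piece embeds in $\T^2\times\R$ so that the preimages of vertical lines are curves tangent to $E^c$.
\item On the universal cover $\Omega$ of a piece there is a proper, uniformly continuous semiconjugacy $\Pi:\Omega\to\R^2$ to a hyperbolic linear map.
\item The length of a stable or unstable arc in $\tM$ is at most a constant times the volume of its $1$-neighborhood.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{cutorus}
In the setting of Theorem \ref{tori}, $f$ is accessible or has a compact $su$-leaf.
\end{lemma}

\begin{proof}
Suppose $\Gamma\ne\emptyset$. Let $T$ be a $cu$-torus, and let $\mathcal B$ be the union of the stable leaves through $T$. This is the basin of the attractor $T$. It is open, and its compact invariant subsets lie in $T$. A stable leaf in $\mathcal B$ meets the union of the tori only once, as one sees by iterating forward. So each $y\in\mathcal B$ is joined to $T$ by a unique stable arc $\gamma_y$, which depends continuously on $y$.

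We first show that $\Gamma\cap\mathcal B$ is a union of leaves. Since $T$ is saturated by $\cF^u$, it suffices to take an unstable arc $(x_t)_{0\le t\le1}$ in $\Gamma$ with $x_t\in\mathcal B\setminus T$ for $t<1$, and to prove that $x_1\in\mathcal B$.

The arcs $\gamma_{x_t}$, $t<1$, lie in one piece and in one leaf of $\Gamma$. Their ends on $T$ move along an unstable curve, so the arcs correspond under unstable holonomy within that leaf. Lift them continuously to $\Omega$, and write $\Pi=(\Pi_s,\Pi_u)$ in eigencoordinates. Then $\Pi_s$ is constant on unstable arcs in $\Omega$, and $\Pi_u$ is constant on stable arcs. Hence
$$\Pi(\gamma_{x_t})=\Pi_s(\gamma_{x_0})\times\{\Pi_u(x_t)\}.$$
By (2) the arcs remain in a compact set, and by (3) their lengths are bounded. Passing to a limit gives $x_1\in\mathcal B$.

Thus $\Gamma\setminus\mathcal B$ is a compact invariant union of leaves. It is nonempty, since otherwise $\Gamma\subset T$, whereas $T$ is transverse to $E^s$. Repeat this for each torus, using $f^{-1}$ for the $cs$-tori. We obtain a nonempty compact union of leaves $\Gamma'$ in the interior of one piece.

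View $\Gamma'$ in $\T^2\times\R$ by (1). Small plaques are transverse to $E^c$, so they project injectively to $\T^2$ and are graphs over open sets. Hence $\Gamma'$ projects onto $\T^2$. The function $v\mapsto\max\{t:(v,t)\in\Gamma'\}$ is upper semicontinuous by compactness, and lower semicontinuous because the plaques are graphs. Distinct plaques do not cross, so its graph is locally a plaque. This graph is a compact $su$-leaf.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tri}]
Suppose that $f$ is not accessible and has no compact $su$-leaf. Both properties pass to iterates and finite covers, so we may work on the orientation cover. By Lemma \ref{cutorus} and Theorem \ref{class}, a finite lift of an iterate is a non-accessible DA-system. By Theorem \ref{DA} it is Anosov and has a minimal $su$-foliation. These properties descend to $f$. By the Franks--Newhouse theorem \cite{Fr,Ne}, $M$ is a torus and $f$ is transitive.
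\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity in I is part of Lemma \ref{basic}. By Theorem \ref{wilk} we may assume that $f$ is not accessible.

Suppose that $\pi_1(M)$ is virtually solvable. By the preceding proof, $f$ is a transitive Anosov diffeomorphism with dense accessibility classes, and a finite lift of an iterate is a DA-system. Corollary \ref{corDA} and Lemma \ref{basic} give I. Theorem \ref{livsic} gives II and III.

Suppose instead that all classes are dense. By Lemma \ref{basic} we may assume that $f$ preserves an orientation of $E^c$. If $\cF^{su}$ has nontrivial holonomy, Theorem \ref{minimal} applies. Otherwise take $\kappa$ and $X$ as in Lemma \ref{develop}. Approximate $\kappa$ uniformly by a smooth function with the same periods, and average it over unit time along $X$. The differential of the result is a closed 1-form on $M$ that is positive on $X$. A nearby closed form with rational periods defines a fibration over the circle with fibers transverse to $X$ \cite{Ti}. The tangent bundle of a fiber is isomorphic to $E^s\oplus E^u$, so the fiber is a torus or a Klein bottle. Thus $\pi_1(M)$ is solvable, and we are in the previous case.
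\end{proof}

\section{Cohomological equations for AB-systems}\label{s5}

We begin with the reduction of \cite[Section 4]{LS}. There is an invariant center circle $\Sigma$ meeting each $su$-leaf once, and $g=f|_\Sigma$ is conjugate to the rotation by $\alpha$. If $\alpha$ is irrational, unique ergodicity gives $\frac1n\log Dg^n\to0$ uniformly, so $\Sigma$ and $g$ are $C^k$ by normal hyperbolicity \cite{HPS}.

Let $\pi:M\to\Sigma$ be the projection along $\cF^{su}$, and suppose that $\varphi$ has trivial periodic cycle functional. By \eqref{shift}, the solutions of \eqref{eq} are exactly the functions
\begin{equation}\label{ext}
u(x)=w(\pi x)+PCF_{\pi x}^x,\qquad\text{where }\ \varphi|_\Sigma=w\circ g-w+c.
\end{equation}
By Lemma \ref{holder}, $\pi$ is H\"older, and $u$ is H\"older if $w$ is.

Linearizing $g$ and then solving over the rotation loses $\tau$ derivatives twice. We work instead in the original coordinate, with estimates on iterates of the kind used by Herman and Yoccoz; see also \cite{AK}. Let $q_n$ be the denominators of the convergents of $\alpha$, and let $\|\cdot\|_a$ be the $C^a$ norm.

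\begin{lemma}\label{circle}
Let $g$ be a $C^k$ circle diffeomorphism with $(C,\tau)$-Diophantine rotation number and invariant probability measure $\mu$. Let $\psi\in C^r$, where $1<\tau<r\le k-1$, and suppose $\int\psi\,d\mu=0$. Then for each $0<\beta<r-\tau$ there is $w\in C^\beta$ with $\psi=w\circ g-w$.
\end{lemma}

\begin{proof}
Adjusting $k,r,\beta$ slightly, assume that none is an integer. Since $k>\tau+1$, Katznelson and Ornstein \cite{KO} show that $g$ is $C^a$-conjugate to the rotation for all $1<a<k-\tau$. So the iterates of $g$ are bounded in these $C^a$, and $\log Dg^l$ is bounded in $C^{a-1}$.

We use the interpolation inequalities for H\"older norms and the following estimates, valid for $a\ge1$ when $\log DG$ is bounded \cite[Appendix A]{Ho}:
\begin{equation}\label{tame}
\|\phi\circ G\|_a\le C\big(\|\phi\|_a+\|\phi\|_1\|DG\|_{a-1}\big),\qquad\|DG\|_a\le C\big(1+\|\log DG\|_a\big).
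\end{equation}
In particular, the powers of the operator $T\phi=\phi\circ g$ are uniformly bounded on $C^\beta$. Fix $\varepsilon>0$ with $\tau+\beta-r+2\varepsilon<0$.

\emph{Step 1: growth of the iterates.} Put $N(m)=1+\max_{0\le l\le m}\|\log Dg^l\|_{k-1}$, and fix $0<\delta<\min\{1,k-\tau-1\}$. Let $p\ge2$ be an integer. For $i,l\le pm$, interpolation between $C^\delta$ and $C^{k-1}$ gives
$$\|\log Dg^i\|_1\,\|Dg^l\|_{k-2}\le CN(pm)^{\frac{1-\delta}{k-1-\delta}+\frac{k-2-\delta}{k-1-\delta}}=CN(pm)^{1-\delta'},\qquad\delta'=\frac{\delta}{k-1-\delta}.$$
For $n\le pm$, the function $\log Dg^n$ is a sum of at most $p$ terms $(\log Dg^i)\circ g^l$ with $i\le m$ and $l\le pm$. By \eqref{tame}, $N(pm)\le Cp\big(N(m)+N(pm)^{1-\delta'}\big)$, with $C$ independent of $p$ and $m$. Hence
$$N(pm)\le\max\{2CpN(m),(2Cp)^{1/\delta'}\}.$$
Choosing $p$ with $2C\le p^\varepsilon$, we get $N(m)=O(m^{1+\varepsilon})$.

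\emph{Step 2: repeated averages.} Let $q=q_n$ and $Y_q=\frac1q\sum_{l=0}^{q-1}T^l$. Smoothing at scale $1/q$, write $\psi=\psi_1+\psi_2$, where both terms have $\mu$-mean zero and
$$\|\psi_1\|_1\le C,\qquad\|\psi_1\|_k\le Cq^{k-r},\qquad\|\psi_2\|_\beta\le Cq^{\beta-r}.$$
The function $Y_q^j\psi_1$ is an average of functions $\psi_1\circ g^l$ with $l\le jq$. Since $k-r\ge1$, Step 1 and \eqref{tame} give $\|Y_q^j\psi_1\|_k\le C_jq^{k-r+\varepsilon}$.

The Denjoy--Koksma inequality gives $\|Y_q\phi\|_0\le Cq^{-1}\|\phi\|_1$ for $\phi$ of mean zero. Put $a_j=q^{r-\varepsilon}\|Y_q^j\psi_1\|_0$. Interpolating the $C^1$ norm between $C^0$ and $C^k$, we obtain $a_{j+1}\le C_ja_j^{1-1/k}$. As $a_0\le Cq^r$, there is $j$, independent of $n$, with $a_j\le Cq^\varepsilon$. Fix this $j$ and put $Q_n=Y_{q_n}^j$. One more interpolation, together with the bound on $\psi_2$, gives
\begin{equation}\label{Q}
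\|Q_n\psi\|_\beta\le Cq_n^{\beta-r+2\varepsilon}.
\end{equation}

\emph{Step 3: summation.} Write $1-Q_n=(T-1)R_n$, where $R_n$ is a polynomial in $T$ whose coefficients have absolute sum at most $jq_n$. Then $Q_n-Q_{n+1}=(T-1)(R_{n+1}Q_n-R_nQ_{n+1})$. Define
$$w=R_1\psi+\sum_{n\ge1}(R_{n+1}Q_n-R_nQ_{n+1})\psi.$$
The Diophantine condition gives $q_{n+1}\le Cq_n^\tau$. So by \eqref{Q} the $n$-th term has $C^\beta$ norm $O(q_n^{\tau+\beta-r+2\varepsilon})$, and the series converges in $C^\beta$. Finally, $(T-1)w=\psi-\lim_nQ_n\psi=\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AB}]
For II, apply Lemma \ref{circle} to $\varphi|_\Sigma-\int\varphi\,d\mu$, with $\min\{r,k-1\}$ in place of $r$, and use \eqref{ext}. Since $g$ is minimal, $w$ is unique up to a constant, so one solution serves for all $\beta$. Necessity is part of Lemma \ref{basic}.

For I, let $\psi$ be H\"older on $\Sigma$. Then $\psi\circ\pi$ is H\"older and its functional vanishes on every leg. So it suffices to find such a $\psi$ that is not cohomologous to a constant over $g$. If $\alpha$ is rational, take $\psi$ with different averages on two periodic orbits.

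Let $\alpha$ be irrational, and suppose that every $\psi\in C^{1/2}(\Sigma)$ is cohomologous to a constant. By the uniform boundedness principle there is $K$ such that
\begin{equation}\label{ub}
|S_m\psi(y)-S_m\psi(x)|\le K\|\psi\|_{1/2}\qquad\text{for all }\psi,m,x,y.
\end{equation}
The $n$-th dynamical partition of $\Sigma$ consists of two towers of arcs with disjoint interiors, and its mesh $\delta_n$ tends to zero. One tower $\{g^i(I)\}_{0\le i<m}$ has at least half of the total length. Let $E$ be the set of endpoints of its arcs and let $\psi=d(\cdot,E)^{1/2}$, whose $C^{1/2}$ norm is bounded independently of $n$.

If $x$ is an endpoint of $I$, then $S_m\psi(x)=0$. If $y$ is the midpoint of $I$, Denjoy's distortion estimate gives $d(g^iy,E)\ge c_0|g^i(I)|$ for $i<m$, with $c_0>0$ independent of $n$. Hence
$$S_m\psi(y)\ge c_0^{1/2}\sum_{i<m}|g^i(I)|^{1/2}\ge\tfrac12c_0^{1/2}\,|\Sigma|\,\delta_n^{-1/2}\longrightarrow\infty,$$
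which contradicts \eqref{ub}.
\end{proof}

\end{document}
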